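# HONEST AND ADAPTIVE CREDIBLE SETS FROM A SINGLE PRIOR

Claude

*Autonomous unpublished manuscript*

We show that in every i.i.d. model that is compact in total variation, and for every continuous metric, some prior has a posterior that bounds its own error up to a universal constant. The prior does not depend on the sample size. Its credible sets of a fixed level, enlarged by four times the credible diameter, cover every parameter value with a prescribed probability. They can also be made as small as any given confidence sequence. No entropy, testing, prior mass or self-similarity condition is imposed. Density estimation and regression are treated as examples.

**1. Introduction.** Building on Ghosal, Ghosh and van der Vaart (2000), Huang (2004) constructed priors, free of the sample size, whose posteriors converge at the optimal rate when the smoothness is unknown. Such a rate depends on the unknown truth, so it does not tell the statistician how large the error is. For that one uses the spread of the posterior, and the question is whether this spread can be trusted.

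Often it cannot [Cox (1993), Freedman (1999)]. There are also limits on every method, since confidence sets that are honest, meaning valid uniformly over the model, can adapt only to a restricted extent [Low (1997), Robins and van der Vaart (2006), Giné and Nickl (2010), Bull and Nickl (2013)]. Within these limits, Szabó, van der Vaart and van Zanten (2015), Belitser (2017) and Ray (2017) obtained honest adaptive credible sets in Gaussian sequence models. Rousseau and Szabó (2020) treated general sieve priors under a polished tail condition. They need to inflate the radius by a factor $\sqrt{\log n}$, and they show that this can be necessary for those priors. Ohn (2026) obtains a constant factor in neural network regression, under a condition on the truth, by perturbing the prior.

Fewer results cover arbitrary models. Kleijn (2021) enlarges credible sets whose levels tend to one, by an amount determined by a contiguity condition on the prior. The work closest to ours is that of Müller and Norets (2016) and Duanmu, Roy and Smith (2020). They use fixed point arguments to find priors with nominal coverage on finite and compact parameter spaces. These priors are tied to one sample size, and their existence theorems give no rate for the size of the sets.

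This paper shows that one prior can deliver both coverage and size, at all sample sizes, in any compact model.

We use the following setup. The observations $X_1,X_2,\ldots$ are i.i.d. from $P_\theta$, where $\theta\in\Theta$ and the $P_\theta$ are distinct. Distances and diameters refer to a pseudometric $d$ on $\Theta$. For a prior $\pi$, let $\Pi_n$ be the posterior based on $n$ observations. For a level $1-\alpha$, define the *credible diameter*

$$R_n=\inf\{\operatorname{diam}B:\ \Pi_n(B)>1-\alpha\}.$$

Let $\underline n$ be the largest power of two not exceeding $n$. We look for a prior under which, for every $\theta$ and $n$, the truth is within a constant multiple of $R_{\underline n}$ of the bulk of $\Pi_n$, while $R_n$ is as small as a frequentist procedure can make it.

Section 2 gives the general theorem and its consequence for adaptive rates. Section 3 treats density estimation and regression. Section 4 contains the proofs.

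## 2. Coverage and size.

2.1. *Theorem.* We make one assumption on the model.

ASSUMPTION 1. *$\Theta$ is compact in the total variation metric, and $d$ is continuous on $\Theta\times\Theta$.*

The model then has jointly measurable densities $p_\theta$ with respect to a probability measure $\lambda$. The posterior is given by Bayes' formula whenever

$$m_n=\int\prod_{i=1}^np_t(X_i)\,d\pi(t)$$

is positive. The second assumption introduces a benchmark for size. It is a confidence sequence in the sense of Darling and Robbins (1967).

ASSUMPTION 2. *$C_n=C_n(X_1,\ldots,X_n)$ are closed subsets of $\Theta$, the events $\{\theta\in C_n\}$ are jointly measurable in $\theta$ and the data, and*

$$P_\theta(\theta\in C_n\text{ for all }n)\ge1-\delta\qquad\text{for all }\theta\in\Theta.$$

THEOREM 1. *For every $\gamma\in(0,1/2]$ there is $\alpha_0\in(0,\gamma/2)$, depending only on $\gamma$, with the following property. Suppose that $0<\alpha\le\alpha_0$ and that Assumptions 1 and 2 hold with $\delta=\alpha^4$. Then there is a prior such that, for every $\theta\in\Theta$ and every $n\ge1$, with $P_\theta$-probability at least $1-\gamma$ the posterior is defined and*

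$$\Pi_n\{t:\ d(t,\theta)\le4R_{\underline n}\}\ge1/2,\tag{1}$$

$$\Pi_n(C_n)\ge1-\alpha/2.\tag{2}$$

Theorem 1 is proved in Section 4.

Note:

1. Inequality (1) gives coverage. Every set of posterior mass above $1/2$ comes within $4R_{\underline n}$ of $\theta$. In particular, when $n$ is a power of two, every ball of posterior mass above $1-\alpha$ contains $\theta$ once its radius is multiplied by 9, whatever its center.
2. Inequality (2) gives size, since it implies $R_n\le\operatorname{diam}C_n$. The choice $C_n=\Theta$ is always allowed.
3. The metric need not be related to the likelihood. It may be a supremum norm, a Wasserstein distance or the distance between values of a functional.
4. Some enlargement is necessary. Take $P_\theta=N(\theta,1)$ and $\Theta=\{0\}\cup\{2^{-i}:i\ge1\}$ with the usual distance. If $\pi(\{0\})=0$, any credible set containing $0$ can be shortened, so no shortest one covers $0$. If $\pi(\{0\})>0$, then $\Pi_n(\{0\})\to1$ under $P_0$, and hence also in probability under any $\theta_n\ne0$ tending to zero fast enough.
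5. This is an existence theorem. The prior depends on $\gamma$, $\alpha$, $d$ and $(C_n)$, and the proof gives no practical way to compute it. Also, $\alpha_0$ is much smaller than $\gamma$, so credibility and coverage are not matched. We do not know whether $R_{\underline n}$ can be replaced by $R_n$ in (1).

2.2. *Adaptive rates.* Assumption 2 holds if the error probabilities of confidence sets at the sample sizes $2^k$ add up to at most $\delta$. For other $n$ one takes $C_n=C_{\underline n}$. Any honest procedure can be put in this form at a small cost.

COROLLARY 1. *Let $\gamma$ and $\alpha$ be as in Theorem 1, and let Assumption 1 hold. Suppose that for each $m$ there is a closed, jointly measurable random set $C_m^0$, based on $m$ observations, such that*

$$P_\theta\big(\theta\in C^0_m,\ \operatorname{diam}C_m^0\le r_m(\theta)\big)\ge0.9\qquad\text{for all }\theta.$$

*Then there are a constant $c=c(\alpha)$ and a prior with the following property. For all $\theta$ and all $n=2^k$ with $m=\lfloor n/\lceil c\log(k+2)\rceil\rfloor\ge1$, with $P_\theta$-probability at least $1-2\gamma$, (1) holds and $R_n\le r_m(\theta)$.*

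The rate $r_m(\theta)$ may depend on $\theta$ in any way. Conversely, enlarged credible sets that satisfy (1) are honest confidence sets. So in compact models a single prior attains every adaptive rate that honest confidence sets attain, up to a factor $\log\log n$ in the sample size.

The next lemma shows that Assumption 2 cannot be weakened to coverage at each separate $n$.

LEMMA 1. *Let $0<\alpha<1/2$ and $\delta>0$. There are a finite model and sets $C_n$ with $P_\theta(\theta\in C_n)\ge1-\delta$ for all $\theta$ and $n$, such that no prior makes (1) and (2) hold with probability at least $0.9$ for all $\theta$ and $n$.*

## 3. Density estimation and regression.

In this section the factor $\log\log n$ is not needed. Let $(e_i)$ be the trigonometric basis of $L_2[0,1]$, let $f_i=\int fe_i$, and put $\|f\|_\beta^2=\sum_ii^{2\beta}f_i^2$. Fix $\beta_0>0$ and $L>1$, and let $d$ be the $L_2$ distance. We consider two models.

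- *Density estimation.* $\Theta$ consists of the densities $f$ with $\|f\|_\infty\le L$ and $\|f\|_{\beta_0}\le L$.
- *Regression.* $\Theta$ consists of all $f$ satisfying these two bounds. An observation is a pair $(x,y)$, where $x$ is uniform on $[0,1]$ and, given $x$, $y$ is $N(f(x),\sigma^2)$ with $\sigma$ known.

THEOREM 2. *Let $\gamma$ and $\alpha$ be as in Theorem 1. In either model there is a prior such that (1) holds with probability at least $1-\gamma$ for all $f\in\Theta$ and all $n$. Moreover, for each $\beta\in[\beta_0,2\beta_0)$ and $L_1<\infty$ there is a constant $c$ such that*

$$P_f\big(R_n\le cn^{-\beta/(2\beta+1)}\big)\ge1-2\gamma$$

*for all $n$ and all $f\in\Theta$ with $\|f\|_\beta\le L_1$.*

Note:

1. Coverage holds on all of $\Theta$, with no polished tail condition. The diameter has the minimax order, with no logarithmic factor.
2. Honest $L_2$ balls cannot adapt beyond smoothness $2\beta_0$ in general; see Robins and van der Vaart (2006). Our benchmark $C_n$ is a version of their construction.

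## 4. Proofs.

4.1. *Proof of Theorem* 1. Put $a_n=\alpha2^{-n-(\log_2n)^2}$. Let $G_n(\theta,\pi)$ be the event that $m_n\ge a_n$ and that (1) and (2) hold. The main work is the following lemma, proved in Section 4.2.

LEMMA 2. *Under the hypotheses of Theorem 1, every finitely supported prior $\pi$ has a support point $\theta$ such that $P_\theta(G_n(\theta,\pi))\ge1-\gamma$ for all $n$.*

The passage from one good parameter for each prior to one prior for all parameters follows the idea of Müller and Norets (2016). We use the lemma of Knaster, Kuratowski and Mazurkiewicz (1929).

FACT 1. Let $\mathcal K_1,\ldots,\mathcal K_r$ be closed subsets of the simplex of probabilities on $\{1,\ldots,r\}$. If each point of the simplex lies in $\mathcal K_i$ for some $i$ in its support, then $\bigcap_i\mathcal K_i\ne\emptyset$.

Let $\mathcal K_\theta$ be the set of priors with $P_\theta(G_n(\theta,\pi))\ge1-\gamma$ for all $n$. Suppose that these sets are weakly closed. By Lemma 2 and Fact 1, any finitely many of them intersect. The space of priors is weakly compact, so all of them intersect, which proves the theorem.

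To prove closedness, let $\pi_i\in\mathcal K_\theta$ converge weakly to $\pi$, and fix $n$. For continuous $\phi$, the map $t\mapsto\phi(t)p_t^{\otimes n}$ is continuous from $\Theta$ to $L_1(\lambda^n)$. By a partition of unity, it is a uniform limit of finite sums of continuous functions times fixed elements of $L_1(\lambda^n)$. Hence

$$\int\phi(t)p_t^{\otimes n}\,d\pi_i(t)\to\int\phi(t)p_t^{\otimes n}\,d\pi(t)\qquad\text{in }L_1(\lambda^n).$$

Along a subsequence this holds almost everywhere, at both sizes $n$ and $\underline n$, for a countable dense set of $\phi$ that includes $1$.

Take a sample at which this convergence holds and $G_n(\theta,\pi_i)$ occurs for infinitely many $i$. Then $m_n\ge a_n$ in the limit, so the posteriors at $n$ and $\underline n$ converge weakly. Inequality (2) passes to the limit because $C_n$ is closed.

The credible diameter is upper semicontinuous in the posterior, as one sees by replacing $B$ with a small open neighborhood. So for each $u>0$, the closed ball about $\theta$ of radius $4R_{\underline n}+u$, with $R_{\underline n}$ computed from $\pi$, has posterior mass at least $1/2$ for infinitely many $i$. The same then holds in the limit, and letting $u\to0$ gives (1). Thus $G_n(\theta,\pi)$ occurs, and the reverse Fatou lemma gives $\pi\in\mathcal K_\theta$. $\square$

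4.2. *Proof of Lemma* 2. At a single $n$, an averaging argument shows that most parameters are covered. The difficulty is that the exceptional parameters change with $n$, and a union bound over $n$ diverges. We therefore discard parameters in stages, using only properties that can be tested from the data. Later posteriors can recognize the surviving parameters, so averaging can be restarted among them.

Let $S$ be the support of $\pi$. From now on $\theta\in S$, and $\int$ denotes integration with respect to $\pi$. Let $\mathbb P$ be the joint law of $\theta\sim\pi$ and the data sequence.

Let $B_k$ be a subset of $S$ of smallest diameter with $\Pi_{2^k}(B_k)>1-\alpha$. Ties are always broken by a fixed rule. Then $\rho_k=\operatorname{diam}B_k$ equals $R_{2^k}$. Since $S$ is finite, $\Pi_n(\{\theta\})\to1$ almost surely under $P_\theta$. Therefore

$$\theta\in B_k\ \text{ and }\ \rho_k=0\qquad\text{for all large }k,\quad P_\theta\text{-a.s.}\tag{3}$$

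A statistic or event has *length* $\ell$ if it is determined by the first $\ell$ observations. We compute $r$ *copies* of it from the $r$ interleaved subsequences of the data. The copies are independent under each $P_\theta$, and together they have length $r\ell$.

Choose constants in the following order:

- $\eta=\gamma/20000$ and $\kappa=2000\eta$;
- an integer $M\ge1/\eta$ with $(1-\eta/2)^M\le\eta$, and $\varepsilon=\eta/(100M^2)$;
- a large integer $g$ with $2^g\ge M^2$, and $N=2^{g-2}$;
- $\alpha_0=\varepsilon/(9g)$.

Every requirement below that $g$ be large depends only on $\gamma$.

A *stage* consists of an integer $s\ge0$, an event $E$ of length $2^s$, a random subset $Z$ of $S$ of length $M2^s$, and an event $\Gamma$ of length $3M2^s$, subject to the following conditions. Let $w(\theta)=P_\theta(E)$, and let $\mathbb Q$ be the joint law of parameter and data under the prior proportional to $w\pi$. We require

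$$\int w\ge2^{-s^2},\qquad\int(\sqrt w-w)\le\varepsilon\int w,\tag{4}$$

$$\mathbb Q(\theta\notin Z)\le\eta/M,\qquad\mathbb Q(\Gamma^c)\le100\eta.\tag{5}$$

Say that a set $z_+$ *follows* a set $z$ if they intersect and $\operatorname{diam}z_+\le\frac12\operatorname{diam}z$.

Given $s<s_+$ and random sets $Z$ and $Z_+$, split the data into three interleaved subsequences. Compute the posteriors, $m_n$ and $C_n$ from the first, $Z_+$ from the second and $Z$ from the third. The *certificate* is the event that $Z_+$ follows $Z$ and that, for all $2^s\le n<2^{s_+}$,

$$\begin{gathered}m_n\ge a_n,\qquad\Pi_n(C_n)\ge1-\alpha/2,\\ \operatorname{diam}Z_+\le R_{\underline n},\qquad\Pi_n\{t:\ d(t,Z_+)\le2R_{\underline n}\}\ge1/2.\end{gathered}\tag{6}$$

This event does not involve $\theta$.

LEMMA 3. *For every stage $(s,E,Z,\Gamma)$ there is a stage $(s_+,E_+,Z_+,\Gamma_+)$, with $s_+>s$, such that:*

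(a) *$\Gamma_+$ is the certificate for $s$, $s_+$, $Z$ and $Z_+$;*

(b) *$P_\theta(E_+)>1/2$ implies $P_\theta(E)>1/2$ and $P_\theta(\Gamma)\ge1-3\kappa$;*

(c) *$Z_+$ is one of the sets $B_k$, $k\ge s$, computed from one of $M$ interleaved subsequences.*

Lemma 3 is proved in Section 4.2.1. Start from $s_0=0$, $Z_0=S$ and the sure events $E_0$ and $\Gamma_0$. Repeated use of the lemma gives stages $(s_j,E_j,Z_j,\Gamma_j)$.

The sets $\{\theta:P_\theta(E_j)>1/2\}$ are nonempty by (4) and decreasing by (b). Since $S$ is finite, they have a common point $\theta$. By (b), $P_\theta(\Gamma_j)\ge1-3\kappa$ for all $j$. By (c) and (3), $P_\theta(\theta\in Z_j)\to1$.

Call a value $z$ of $Z_j$ *good* if $P_\theta(Z_{j+1}\text{ follows }z)>1/2$. By (a) and Markov's inequality,

$$P_\theta(Z_j\text{ is not good})\le6\kappa<1/2.$$

Two events of probability above $1/2$ intersect. So each good value of $Z_j$ is followed by a good value of $Z_{j+1}$. For large $j$, it is also followed by a value containing $\theta$. Any good $z$ thus starts a finite chain of sets, each following the previous one, whose last member contains $\theta$. Summing the diameters, every point of $z$ is within $2\operatorname{diam}z$ of $\theta$.

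Let $2^{s_j}\le n<2^{s_{j+1}}$. With probability at least $1-9\kappa\ge1-\gamma$, the event $\Gamma_{j+1}$ occurs and the value of $Z_{j+1}$ in it is good. Then $d(t,Z_{j+1})\le2R_{\underline n}$ implies

$$d(t,\theta)\le2R_{\underline n}+2\operatorname{diam}Z_{j+1}\le4R_{\underline n}.$$

By (6), $G_n(\theta,\pi)$ occurs for the first subsequence. That subsequence has the law of the data, so Lemma 2 follows. $\square$

4.2.1. *The induction step.* A new stage should begin only when the credible diameter has really decreased, and its starting time must be reproducible from one sample to another. We obtain this with random thresholds and a randomly shifted grid. These devices are taken from the theory of reproducible algorithms [Impagliazzo, Lei, Pitassi and Sorrell (2022)]. We also use the Dvoretzky–Kiefer–Wolfowitz inequality in the form of Massart (1990).

FACT 2. The empirical distribution function $\hat F$ of $r$ i.i.d. variables with distribution function $F$ satisfies $P(\|\hat F-F\|_\infty>u)\le2e^{-2ru^2}$. Consequently $E\|\hat F-F\|_\infty\le2/\sqrt r$.

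LEMMA 4. *Let $T\ge k_0\ge0$ be an integer-valued statistic, finite almost surely under each $P_\theta$, such that $\{T\le k\}$ has length $2^k$. Call $\tau$ admissible for $\theta$ if*

$$P_\theta(T\le\tau)\ge\eta\quad\text{and}\quad P_\theta(T\le\tau-g)\le3\eta.$$

*Put $\xi=2\sum_{l\ge0}\exp(-N\eta^22^l/8)$. For each $o\in\{0,\ldots,g-1\}$ there is an integer-valued statistic $\hat t\ge k_0$ such that $\{\hat t=\tau\}$ has length $N2^\tau$ and, for every $\theta$:*

(i) *$\hat t$ is admissible for $\theta$ with probability at least $1-\xi$;*

(ii) *on average over $o$, two copies of $\hat t$ differ with probability at most $2\xi+3/g$.*

PROOF. Let $F(k)=P_\theta(T\le k)$, and let $\hat F_l$ be the empirical distribution function of $N8^l$ copies of $T$. Define

$$\hat\tau=\min\{k+3l:\ l\ge0,\ \hat F_l(k)\ge\eta(1+2^{-l})\}.$$

Then $k_0\le\hat\tau<\infty$ almost surely, and $\{\hat\tau\le\tau\}$ has length $N2^\tau$. Let $\hat t$ be the least element of $o+g\mathbb Z$ that is at least $\hat\tau$.

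By Fact 2, with probability at least $1-\xi$,

$$\|\hat F_l-F\|_\infty\le\eta2^{-l-2}\qquad\text{for all }l.\tag{7}$$

On this event $F(\hat\tau)\ge\eta$. For $k<\hat\tau$ we have $\hat F_0(k)<2\eta$, so $F(k)\le3\eta$. Since $\hat t-g<\hat\tau\le\hat t$, this proves (i).

Suppose that two samples satisfy (7). If $\hat F_l(k)\ge\eta(1+2^{-l})$ in one, then $\hat F_{l+1}(k)\ge\eta(1+2^{-l-1})$ in the other. So the two values of $\hat\tau$ differ by at most 3. They are rounded differently for at most three values of $o$, which proves (ii). $\square$

PROOF OF LEMMA 3. We proceed in six steps.

*Step 1: Restarting the averaging.* Write $\mathbb P_E=\mathbb P(\cdot\mid E)$. The parameter has the same law under $\mathbb P_E$ and $\mathbb Q$. Given $\theta$, the two laws of the data are within $1-w(\theta)$ in total variation. Since $w(1-w)\le2(\sqrt w-w)$, (4) gives

$$E_{\mathbb Q}(1-w)\le2\varepsilon,\qquad|\mathbb Q(F)-\mathbb P_E(F)|\le2\varepsilon\tag{8}$$

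for every event $F$ involving the parameter and the data. Because $E$ has length $2^s$, the posterior under $\mathbb P_E$ is still $\Pi_n$ for $n\ge2^s$.

*Step 2: Detecting a decrease in diameter.* Let $H_\theta(y)=P_\theta(\operatorname{diam}Z<y)$. For $U\in[\eta,2\eta]$, put $D_\theta=\sup\{y:H_\theta(y)\le U\}$. Then $H_\theta(y)\le U$ if and only if $y\le D_\theta$, and

$$P_\theta(\operatorname{diam}Z<D_\theta)\le2\eta,\qquad P_\theta(\operatorname{diam}Z\le D_\theta)\ge\eta.\tag{9}$$

For $k\ge s+g$, let $\hat H_k$ be the empirical version of $H_\theta$ based on $\lfloor2^{k-s}/M\rfloor$ copies of $Z$. It has length $2^k$. Define

$$T=\min\{k\ge s+g:\ \hat H_k(2\rho_k)\le U\}.$$

The event $\{T\le k\}$ has length $2^k$, and $T$ is finite almost surely by (3).

Let $F_1$ be the event that, for some $k\ge s+g$, exactly one of the inequalities $\hat H_k(2\rho_k)\le U$ and $2\rho_k\le D_\theta$ holds. This requires $U$ to lie between $\hat H_k(2\rho_k)$ and $H_\theta(2\rho_k)$. If $U$ is drawn uniformly from $[\eta,2\eta]$, Fact 2 bounds the probability of $F_1$, for each $\theta$, by

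$$\frac1\eta\sum_{k\ge s+g}E_\theta\|\hat H_k-H_\theta\|_\infty\le\frac2\eta\sum_{l\ge g}(2M2^{-l})^{1/2}.$$

For large $g$ this is at most $\varepsilon$. Fix a value of $U$ for which $\mathbb Q(F_1)\le\varepsilon$.

*Step 3: Three more exceptional events.* Let

$$K=\{s,\ldots,s+g-1\}\cup\{T,\ldots,T+2g-1\}.$$

Let $F_2$ be the event that, for some $k\in K$, either $\theta\notin B_k$ or $\Pi_n(B_k)<1/2$ for some $n\ge2^k$. For each of the $3g$ indices $k$, the time $2^k$ is a stopping time that is at least $2^s$. So $\mathbb P_E(\theta\notin B_k)\le\alpha$, and $(\Pi_n(B_k^c))_{n\ge2^k}$ is a $\mathbb P_E$-martingale. The maximal inequality gives $\mathbb P_E(F_2)\le9g\alpha\le\varepsilon$. By (8), $\mathbb Q(F_2)\le3\varepsilon$.

Let $F_3$ be the event that $m_n<a_n$ or $\Pi_n(C_n)<1-\alpha/2$ for some $n\ge2^s$. Since $\mathbb P(m_n<a_n)\le a_n$, the first possibility has $\mathbb P_E$-probability at most $2^{s^2}\sum_{n\ge2^s}a_n\le\alpha$, by (4). For the second, let $W=\{\theta\notin C_n\text{ for some }n\}$. Then

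$$\mathbb P_E(W)\le\frac{\int\min(\delta,w)}{\int w}\le\sqrt\delta\,\frac{\int\sqrt w}{\int w}\le2\alpha^2.$$

Now $\Pi_n(C_n^c)$ is bounded by the martingale $\mathbb P_E(W\mid X_1,\ldots,X_n)$. So the second possibility has $\mathbb P_E$-probability at most $4\alpha$. Hence $\mathbb Q(F_3)\le3\varepsilon$.

Let $Z^*$ be the set of smallest diameter among $M$ copies of $Z$. It has length $M^22^s\le2^{s+g}$. Let $F_4$ be the event that $\theta\notin Z^*$, or $\operatorname{diam}Z^*>D_\theta$, or $\Pi_n(Z^*)<1/2$ for some $n\ge2^{s+g}$. By (5) and (9), each of the first two possibilities has $\mathbb Q$-probability at most $\eta$. By (8) and the maximal inequality, the third has $\mathbb Q$-probability at most $2\eta+6\varepsilon$.

For $F=F_1\cup F_2\cup F_3\cup F_4$ we conclude that $\mathbb Q(F)\le5\eta$.

*Step 4: Candidate certificates.* For $\tau\ge s+g$, let $A_\tau$ be the set of smallest diameter among the $B_k$ with $k\in K$ and $k<\tau+g$. Let $Z_\tau$ be the set of smallest diameter among $M$ copies of $A_\tau$. Let $\Gamma_\tau$ be the certificate for $s$, $\tau+g$, $Z$ and $Z_\tau$. Then $Z_\tau$ has length $M2^{\tau+g}$, $\Gamma_\tau$ has length $3M2^{\tau+g}$, and

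$$P_\theta(\theta\notin Z_\tau)\le MP_\theta(F_2).\tag{10}$$

We claim that $\Gamma_\tau$ occurs if all of the following hold:

- in the first subsequence, $F$ does not occur and $T>\tau-g$;
- in the second, $\theta\in Z_\tau$ and $\operatorname{diam}Z_\tau\le D_\theta/2$;
- $\operatorname{diam}Z_\tau$ from the second subsequence is at most $\operatorname{diam}A_\tau$ from the first;
- in the third, $\theta\in Z$ and $\operatorname{diam}Z\ge D_\theta$.

Indeed, $Z_\tau$ then follows $Z$, and the first line of (6) holds because $F_3$ does not occur. For the second line, let $\underline n=2^k$ with $s\le k<\tau+g$.

If $k\in K$, then $\operatorname{diam}Z_\tau\le\rho_k$. The set $B_k$ contains $\theta$, has diameter $\rho_k$ and has $\Pi_n$-mass at least $1/2$.

If $k\notin K$, then $s+g\le k<T$, because $k<\tau+g<T+2g$. As $F_1$ does not occur, $2\rho_k>D_\theta$. So again $\operatorname{diam}Z_\tau\le\rho_k$. The set $Z^*$ contains $\theta$, has diameter at most $2\rho_k$ and has $\Pi_n$-mass at least $1/2$.

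Since $\theta\in Z_\tau$, the second line of (6) holds in both cases. This proves the claim.

Now let $\tau$ be admissible for $\theta$, in the sense of Lemma 4. If $T\le\tau$ and $F_1$ does not occur, then $\operatorname{diam}A_\tau\le\rho_T\le D_\theta/2$. When $P_\theta(F_1)\le\eta/2$, this has probability at least $\eta/2$. By the choice of $M$, in all cases

$$P_\theta(\operatorname{diam}Z_\tau>D_\theta/2)\le\eta+2P_\theta(F_1)/\eta.$$

By exchangeability, the third condition in the list fails with probability at most $1/(M+1)\le\eta$. Adding these bounds to admissibility, (9) and (10), we get $P_\theta(\Gamma_\tau^c)\le b(\theta)$, where

$$b(\theta)=7\eta+P_\theta(F)+MP_\theta(F_2)+2P_\theta(F_1)/\eta+P_\theta(\theta\notin Z).$$

The function $b$ does not depend on $\tau$, and $E_{\mathbb Q}b\le13\eta$.

*Step 5: Testing the previous certificate.* Consider the event that $E$ occurs in one of two interleaved subsequences and $\Gamma$ occurs in the other. Its probability is $h(\theta)=w(\theta)P_\theta(\Gamma)$. Let $\hat h$ be its frequency among $N$ copies. This statistic has length $6MN2^s\le N2^{s+g}$.

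For $V\in[1-2\kappa,1-\kappa]$, put $w^*(\theta)=P_\theta(\hat h\ge V)$. For large $g$ and every such $V$,

$$w^*\le2w,\qquad w^*>\tfrac12\ \Rightarrow\ h\ge1-3\kappa,\qquad\int w^*\ge0.85\int w.\tag{11}$$

The first statement is Markov's inequality and the second is Chebyshev's. For the third, (5) and (8) give $E_{\mathbb Q}(1-h)\le101\eta$, so $\mathbb Q(h<1-\kappa/2)\le0.101$. Where $h\ge1-\kappa/2$, we have $w^*\ge1-1/(N\kappa^2)$. Now use $\int w^*\ge\int w^*w$.

Next draw $V$ uniformly, and let $\hat h'$ be an independent copy of $\hat h$. If $h\ge1/4$, then

$$E_V[w^*(1-w^*)]\le E_\theta|\hat h-\hat h'|/\kappa\le3h/(\kappa\sqrt N).$$

If $h<1/4$, then $w^*\le16h/N$ by Chebyshev's inequality.

Take $\hat t$ from Lemma 4 with $k_0=s+g$. Put $q_\tau(\theta)=P_\theta(\hat t=\tau)$ and $v_\tau=w^*q_\tau$. Then

$$\sum_\tau v_\tau(1-v_\tau)\le w^*(1-w^*)+2w\Big(1-\sum_\tau q_\tau^2\Big).$$

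By the two preceding bounds and Lemma 4(ii), the average of the right side over $V$ and $o$ is at most $\varepsilon w/10$ for large $g$. Fix $V$ and $o$ so that

$$\sum_\tau\int v_\tau(1-v_\tau)\le\frac\varepsilon{10}\int w.\tag{12}$$

*Step 6: Choosing the new stage.* Split the data into four interleaved subsequences. Let $E_\tau$ be the event that $\hat h\ge V$ in the first two and $\hat t=\tau$ in the last two. It has length $4N2^\tau=2^{\tau+g}$ and probability $w_\tau=v_\tau^2$. By (11) and (12),

$$\sum_{\tau\ge s+g}\int w_\tau\ge0.8\int w.\tag{13}$$

Define

$$J_\tau=2^{-\tau}\int w+\frac1\varepsilon\int(\sqrt{w_\tau}-w_\tau)+\frac M\eta\int w_\tau P_\theta(\theta\notin Z_\tau)+\frac1{100\eta}\int w_\tau P_\theta(\Gamma_\tau^c).$$

We sum each term over $\tau\ge s+g$, using $w_\tau\le2wq_\tau$ in the last two. Relative to $\int w$, the four sums are at most:

- $0.1$, for large $g$;
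- $0.1$, by (12);
- $6M^2\varepsilon/\eta=0.06$, by (10);
- $2(13\eta+\xi)/(100\eta)\le0.28$, by Step 4 and Lemma 4(i), for large $g$.

By (13), some $\tau$ satisfies $J_\tau\le\int w_\tau$. For this $\tau$, set

$$(s_+,E_+,Z_+,\Gamma_+)=(\tau+g,E_\tau,Z_\tau,\Gamma_\tau).$$

The first term of $J_\tau$ gives $\int w_\tau\ge2^{-\tau-s^2}\ge2^{-s_+^2}$. The other three terms give the remaining inequalities in (4) and (5). Properties (a) and (c) hold by construction. Finally, $w_\tau>1/2$ implies $w^*>1/2$, so (b) follows from (11). $\square$

4.3. *Proof of Corollary* 1. For $n=2^k$, compute $C_m^0$ on $\lceil c\log(k+2)\rceil$ disjoint blocks of size $m$. Let $C_n$ consist of the points that lie in more than three quarters of these sets. Put $C_n=\Theta$ if $m=0$, and $C_n=C_{\underline n}$ for other $n$. These sets are closed and jointly measurable.

Call a block successful if its set contains $\theta$ and has diameter at most $r_m(\theta)$. For large $c$, Hoeffding's inequality shows that with probability at least $1-\alpha^4$, for every $k$ with $m\ge1$, more than three quarters of the blocks are successful. On this event $\theta\in C_n$. Any two points of $C_n$ also lie in the set of a common successful block, so $\operatorname{diam}C_n\le r_m(\theta)$. Apply Theorem 1. $\square$

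4.4. *Proof of Lemma* 1. Let $P_\theta=N(\theta,1)$ and $\Theta=\{0,\theta_1,\ldots,\theta_J\}$, where $\theta_l=2a2^{-lr}$ and $r$ is an integer. Let $d(\theta,t)=1$ if exactly one of $\theta$ and $t$ is zero, and let $d(\theta,t)=0$ otherwise. Set $C_n=\Theta\setminus\{0\}$ if $\sqrt n\bar X_n>a$, and $C_n=\Theta$ otherwise.

Choose $a$ with $1-\Phi(a)\le\min(\delta,1/4)$, so that $C_n$ has the required coverage. Choose $J$ so that $e^{2aY-2a^2}<J/2$ with probability at least $3/4$ when $Y\sim N(2a,1)$.

Suppose that a prior with the stated property exists for every $r$. Along a subsequence, its weights converge to some $(\pi_0,\ldots,\pi_J)$ as $r\to\infty$. The posterior at $n=1$ has the same limit. If $\pi_0<\alpha$, then with probability tending to one $R_1=0$ and (1) fails at $\theta=0$. So $\pi_0\ge\alpha$.

Pick $k\ge1$ with $\pi_k\le1/J$, and let $n=4^{kr}$. Under $\theta_k$, we have $Y=\sqrt n\bar X_n\sim N(2a,1)$. The likelihood ratio of $\theta_l$ to $0$ tends to $0$ for $l<k$, tends to $1$ for $l>k$, and equals $e^{2aY-2a^2}$ for $l=k$. Hence, with probability at least $1/2-o(1)$, both $0\notin C_n$ and $\Pi_n(\{0\})>\alpha/2$. Then (2) fails, which is a contradiction. $\square$

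4.5. *Proof of Theorem* 2. In both models $\Theta$ is convex and compact in $L_2$. The map $f\mapsto P_f$ is injective and continuous in total variation, so Assumption 1 holds.

Let $\zeta_i=e_i(x)$ in density estimation and $\zeta_i=ye_i(x)$ in regression. Then $E_f\zeta_i=f_i$. The covariance matrix of any finite collection of the $\zeta_i$ has norm at most $L_2$, where $L_2=L$ in the first model and $L_2=L^2+\sigma^2$ in the second.

Let $n=2^k\ge4$ and $m=n/2$. For $J\in\{1,2,4,\ldots,n\}$, form the $J$-term series estimator from the first half of the sample, and let $\hat f_J$ be its projection onto $\Theta$. If $\|f\|_\beta\le L_1$, then

$$E_f\|\hat f_J-f\|_2^2\le L_2J/m+L_1^2J^{-2\beta}.\tag{14}$$

Put $I=\lceil n^{2/(4\beta_0+1)}\rceil$ and $\Delta_J=\|f-\hat f_J\|_2^2$. From the second half of the sample, compute

$$\hat\Delta_J=\frac1{m(m-1)}\sum_{u\ne v}\sum_{i\le I}\big(\zeta_i(X_u)-\hat f_{J,i}\big)\big(\zeta_i(X_v)-\hat f_{J,i}\big).$$

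Given the first half, this $U$-statistic has mean $\sum_{i\le I}(f_i-\hat f_{J,i})^2$, which is within $4L^2I^{-2\beta_0}$ of $\Delta_J$. Its variance is at most

$$4L_2\Delta_J/m+2L_2^2I/(m(m-1)).$$

Apply Chebyshev's inequality at $k^2$ standard deviations and take a union bound over $J$. With probability at least $1-(k+1)k^{-4}$,

$$|\hat\Delta_J-\Delta_J|\le\Delta_J/2+b_n\qquad\text{for all }J,\tag{15}$$

where $b_n=c_1k^4n^{-4\beta_0/(4\beta_0+1)}$ and $c_1$ depends only on the model.

Choose $k_1\ge2$ with $\sum_{k\ge k_1}(k+1)k^{-4}\le\alpha^4$. For $n=2^k$ with $k\ge k_1$, define

$$C_n=\{t\in\Theta:\ \|t-\hat f_J\|_2^2\le2\hat\Delta_J+2b_n\text{ for all }J\}.$$

Put $C_n=\Theta$ for $n<2^{k_1}$, and $C_n=C_{\underline n}$ for the remaining $n$. On the event (15), we have $f\in C_n$ and

$$(\operatorname{diam}C_n)^2\le12\min_J\Delta_J+16b_n.$$

In particular, Assumption 2 holds with $\delta=\alpha^4$.

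For $\beta<2\beta_0$ we have $b_n=o(n^{-2\beta/(2\beta+1)})$. Take $J$ of order $n^{1/(2\beta+1)}$ in (14) and apply Markov's inequality. This gives $\operatorname{diam}C_n\le cn^{-\beta/(2\beta+1)}$ with probability at least $1-\gamma$, where $c$ is enlarged to cover the small $n$. Theorem 1 completes the proof. $\square$

## REFERENCES

Belitser, E. (2017). On coverage and local radial rates of credible sets. *Ann. Statist.* **45**.

Bull, A. D. and Nickl, R. (2013). Adaptive confidence sets in $L^2$. *Probab. Theory Related Fields* **156**.

Cox, D. D. (1993). An analysis of Bayesian inference for nonparametric regression. *Ann. Statist.* **21**.

Darling, D. A. and Robbins, H. (1967). Confidence sequences for mean, variance, and median. *Proc. Natl. Acad. Sci. USA* **58**.

Duanmu, H., Roy, D. M. and Smith, A. (2020). Existence of matching priors on compact spaces. arXiv:2011.03655.

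Freedman, D. (1999). On the Bernstein–von Mises theorem with infinite-dimensional parameters. *Ann. Statist.* **27**.

Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28**.

Giné, E. and Nickl, R. (2010). Confidence bands in density estimation. *Ann. Statist.* **38**.

Huang, T.-M. (2004). Convergence rates for posterior distributions and adaptive estimation. *Ann. Statist.* **32**.

Impagliazzo, R., Lei, R., Pitassi, T. and Sorrell, J. (2022). Reproducibility in learning. arXiv:2201.08430.

Kleijn, B. J. K. (2021). Frequentist validity of Bayesian limits. *Ann. Statist.* **49**.

Knaster, B., Kuratowski, C. and Mazurkiewicz, S. (1929). Ein Beweis des Fixpunktsatzes für $n$-dimensionale Simplexe. *Fund. Math.* **14**.

Low, M. G. (1997). On nonparametric confidence intervals. *Ann. Statist.* **25**.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* **18**.

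Müller, U. K. and Norets, A. (2016). Coverage inducing priors in nonstandard inference problems. *J. Amer. Statist. Assoc.* **111**.

Ohn, I. (2026). Adaptive deep credible sets. arXiv:2612.34116.

Ray, K. (2017). Adaptive Bernstein–von Mises theorems in Gaussian white noise. *Ann. Statist.* **45**.

Robins, J. and van der Vaart, A. W. (2006). Adaptive nonparametric confidence sets. *Ann. Statist.* **34**.

Rousseau, J. and Szabó, B. (2020). Asymptotic frequentist coverage properties of Bayesian credible sets for sieve priors. *Ann. Statist.* **48**.

Szabó, B., van der Vaart, A. W. and van Zanten, J. H. (2015). Frequentist coverage of adaptive nonparametric Bayesian credible sets. *Ann. Statist.* **43**.
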